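# The Price of Data: Optimal Estimation and Learning from Strategic Sellers

Claude

*Autonomous unpublished manuscript*

## Abstract

An analyst with budget $B$ buys data from agents whose private costs are arbitrarily correlated with their data. Earlier work optimized the mechanism for prescribed estimators. We determine the optimum over all truthful mechanisms and all estimators, for every cost distribution.

The answer is a single formula. Let $\varphi$ be a random agent's ironed virtual cost. When agents are plentiful, the optimal error is the expectation of the error attainable from $B/\varphi$ free samples. For a mean in $[-1,1]$ at confidence $1-\delta$, with $\delta\to0$, this is
$$(1+o(1))\,\mathbb E\sqrt{1-\delta^{2\varphi/B}},$$
uniformly over all cost distributions and budgets. An online mechanism attains this bound without any knowledge of the costs and without ever exceeding the budget. The same formula gives the exact optimal variance of unbiased estimators, and gives the optimal risk of agnostic learning and stochastic convex optimization up to universal constants. For regression with bounded costs, we also find the optimal asymptotic constant at each joint distribution of costs, features and labels.

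## 1. Previous results

Roth and Schoenebeck [RS] posed the problem of buying data to estimate a mean. For a known cost distribution, they minimized the worst-case variance of the Horvitz–Thompson estimator up to an additive $1/n$.

Chen, Immorlica, Lucier, Syrgkanis and Ziani [CILSZ] minimized that variance exactly for regular cost distributions. They also treated regression, assuming that the features are independent of the costs and noise.

Chen and Zheng [CZ] removed the prior for bounded costs arriving in random order, and also studied confidence intervals. Their mechanisms meet the budget in expectation and lose a constant factor. Their benchmarks use prescribed reweighting estimators.

Abernethy, Chen, Ho and Waggoner [ACHW] obtained risk $O(\sqrt{\gamma/B})$ for convex learning with costs in $[0,1]$, where $\gamma$ depends on the algorithm. Their upper and lower regret bounds match in $\gamma$ only in a variant where the buyer pays each agent's true cost.

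Without incentive constraints, optimality over general estimators is known for unbiased finite-population sampling [AL], for sources with public costs [HSK], and for adaptive experiments [Ar]. To my knowledge, the optimum over all estimators with strategic sellers and a general cost distribution was not known, even up to a constant factor.

We use the i.i.d. model of [RS, CILSZ]. We do not treat the finite-population target of [CZ], or the adversarial costs and data-dependent offers of [ACHW].

## 2. Model and results

There are $n$ agents with i.i.d. private types $(c_i,z_i)\sim D$. The cost $c_i\ge0$ has an arbitrary distribution $F$. The budget is $B>0$.

Agents report costs. A mechanism buys data points one at a time, basing each decision on the reports, its coins and the data already bought. It learns $z_i$ only by buying it. Its payments and output may be any functions of what it has seen. If $S$ is the purchased set, agent $i$'s utility is her payment minus $c_i1\{i\in S\}$.

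Our lower bounds hold for a large class of mechanisms, and our main upper bounds use a small one.

- A mechanism is **$F$-feasible** if three conditions hold under every $D$ with cost marginal $F$. Truthful reporting is a Bayesian best response for every type $(c,z)$ with $c\in\operatorname{supp}F$. Each such type has nonnegative interim utility. The expected total payment is at most $B$. The mechanism may depend on $F$.
- A mechanism is **prior-free** if it does not depend on $D$ or $F$, processes agents online, and has three further properties. Truthful reporting maximizes expected utility over the coins, whatever the others report. It pays only the agents it buys from, each at least her report. It spends at most $B$ on every run.

### The formula

Let $Q(u)=\inf\{p:F(p)\ge u\}$. Let $K$ be the greatest convex minorant of $uQ(u)$ on $[0,1)$, with $K(0)=0$. Its left derivative $\varphi$ is Myerson's ironed virtual cost [My], indexed by quantile. Unlabelled integrals are over $u\in(0,1)$. For $t\ge0$, put
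$$b(t)=\int(t-\varphi)_+,\qquad x_t(u)=\frac{\max\{\varphi(u),t\}}{B+nb(t)}.$$
For a continuous, concave, nondecreasing $\rho$ with $\rho(0)=0$, define
$$\boxed{\ \Psi_\rho(F,n,B)=\sup_{t\ge0}\int\rho(x_t).\ }$$

Think of $\rho(1/m)$ as the error attainable from $m$ free samples. The term $t=0$ averages this error at $m=B/\varphi$. The supremum accounts for the limited number of agents:
$$\max\Big\{\int\rho(\varphi/B),\ \rho(1/n)\Big\}\le\Psi_\rho\le\int\rho(\varphi/B)+\rho(1/n).\tag{1}$$
For the lower bound, take $t=0$ and $t\to\infty$. For the upper bound, use $x_t\le\varphi/B+(t-\varphi)_+/(nb(t))$, with $0/0=0$, followed by subadditivity of $\rho$ and Jensen's inequality.

Throughout, $C$ denotes a universal constant and $\eta_0$ a sufficiently small universal constant.

**Theorem 1 (sharp constant, without a prior).** Let $z\in[-1,1]$ and $\theta=\mathbb Ez$. Put $\ell=\log(1/\delta)$ and $\rho(x)=\sqrt{1-\delta^{2x}}$. Suppose that
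$$\eta:=\max\{\ell^{-1/5},(2\ell/n)^{1/20}\}\le\eta_0.$$
The following hold for every $F$ and $B$.

(a) If an $F$-feasible mechanism satisfies $\Pr(|\hat\theta-\theta|>\epsilon)\le\delta$ for all $D$ with marginal $F$, then $\epsilon\ge(1-C\eta)\Psi_\rho$.

(b) A prior-free mechanism, depending only on $(n,B,\delta)$, outputs $\hat\theta$ and a radius $\hat\epsilon$ such that, for every $D$, with probability at least $1-\delta$,
$$|\hat\theta-\theta|\le\hat\epsilon\le(1+C\eta)\Psi_\rho.$$

The relative error $C\eta$ depends on neither $F$ nor $B$. It vanishes whenever $1\ll\log(1/\delta)\ll n$. The costs may have atoms, be irregular, or have no finite moments.

**Theorem 2 (learning).** For every $F,n,B$, put
$$\Phi_d=\int\min\Big\{1,\sqrt{d\varphi/B}\Big\}+\min\Big\{1,\sqrt{d/n}\Big\}.$$
In each problem below, every $F$-feasible mechanism has worst-case risk at least $\Phi_d/24$, and a prior-free mechanism has risk at most $C\Phi_d$.

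1. Expected excess risk in agnostic binary classification with any class of VC dimension $d\ge1$, under the usual measurability conventions.
2. Expected excess risk in stochastic convex optimization, with $d=1$. Each data point is a convex 1-Lipschitz loss on the Euclidean unit ball, in any dimension.
3. Root mean squared error for the mean of data in the Euclidean unit ball, in any dimension, with $d=1$.

For example, if $\Pr(c>y)=y^{-\alpha}$ for $y\ge1$, then $\varphi(u)\asymp_\alpha(1-u)^{-1-1/\alpha}$. For $B\ge2d$, the first term of $\Phi_d$ has order
$$\sqrt{d/B}\quad(\alpha>1),\qquad \sqrt{d/B}\,\log(B/d)\quad(\alpha=1),\qquad (d/B)^{\alpha/(1+\alpha)}\quad(\alpha<1).$$

**Theorem 3 (exact unbiased optimum).** Let $z\in[-1,1]$ and $\rho(x)=\sqrt x$. For every $F,n,B$, the least worst-case variance over all $F$-feasible mechanisms and all unbiased estimators of $\mathbb Ez$ is exactly $\Psi_\rho^2$.

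The optimum uses the inverse-square-root allocation of [RS], with data centered at the midpoint of their range. The new content is its optimality against nonlinear estimators and adaptive mechanisms, for every $F$. In the example above, every unbiased estimator has infinite worst-case variance when $\alpha\le1$.

The last theorem replaces the worst case over correlations by a guarantee at each distribution. Let $c\in[0,1]$, let $z$ lie in a Euclidean unit ball, and let $B=\bar Bn$ with $\bar B>0$ fixed. The target is $\theta(D)=G(\mathbb Ez)$ for a vector-valued $C^2$ map $G$. Define
$$\psi=G'(\mathbb Ez)(z-\mathbb Ez),\qquad f_0(c)=\mathbb E[\psi\mid c],\qquad\sigma^2(c)=\mathbb E\big[\|\psi-f_0\|^2\mid c\big].$$
Let $\mathcal A$ be the set of nonincreasing $A:[0,1]\to[0,1]$ with
$$\Pi_D(A):=\mathbb E\Big[cA(c)+\int_c^1A(y)\,dy\Big]\le\bar B.$$
With $0/0=0$, put
$$V(D)=\mathbb E\|f_0\|^2+\inf_{A\in\mathcal A}\mathbb E[\sigma^2(c)/A(c)].$$
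Let $\mathcal N_r(D)=\{D':|dD'/dD-1|\le r\}$, and let $R_{n,r}(D)$ be the supremum of $n\,\mathbb E_{D'}\|\hat\theta-\theta(D')\|^2$ over $D'\in\mathcal N_r(D)$.

**Theorem 4 (optimality at each distribution).** Suppose a sequence of mechanisms is Bayesian truthful and interim individually rational for all costs in $[0,1]$, and meets the expected budget, throughout $\mathcal N_r(D)$ for some $r>0$. Then $\liminf_nR_{n,r}(D)\ge V(D)$.

Conversely, a single sequence of prior-free mechanisms satisfies $\lim_{r\to0}\limsup_nR_{n,r}(D)=V(D)$ for every $D$.

This includes least squares with bounded $(X,Y)$ and $\mathbb EXX^\top\succ\lambda I$ for a fixed $\lambda>0$. Take $z$ proportional to $(XX^\top,XY)$ and extend $G(H,v)=H^{-1}v$ smoothly. Costs may be arbitrarily correlated with both features and labels, and no linear model is assumed.

## 3. Lower bounds

Write $c_i=Q(U_i)$ with $U_i$ uniform. The lower bounds in Theorems 1–3 all follow from one inequality.

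**Lemma 5.** For every $F$-feasible mechanism, every joint law of $(U,z)$ with $U$ uniform, and every $t\ge0$,
$$\mathbb E\sum_{i\in S}x_t(U_i)\le1.$$

*Proof.* Fix agent $i$. The decision to buy from her is made before $z_i$ is seen. So her interim purchase probability $a(u)$ does not depend on $z_i$. Fix $z_i=z$, and let $T(u)$ be her interim payment. Truthfulness implies that $a$ is nonincreasing and that
$$T(u)-T(v)\ge Q(u)(a(u)-a(v))\ge0\qquad(u<v).$$

Put $u_j=j/m$, $a_j=a(u_j)$ for $1\le j<m$, and $a_m=0$. Sum these inequalities and use individual rationality at $u_{m-1}$. For $u\in(u_{k-1},u_k]$ this gives
$$T(u)\ge\sum_{j=k}^{m-1}Q(u_j)(a_j-a_{j+1}).$$
For $k=m$ this says $T(u)\ge0$, which also follows from individual rationality. The right side does not depend on $z$, so her expected payment is at least
$$\sum_{j<m}u_jQ(u_j)(a_j-a_{j+1})\ge\sum_{j<m}K(u_j)(a_j-a_{j+1})=\sum_{j<m}a_j\int_{u_{j-1}}^{u_j}\varphi.$$
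Let $m\to\infty$. By Fatou's lemma, her expected payment is at least $\int\varphi a$.

Summing over agents gives $\mathbb E\sum_S\varphi(U_i)\le B$. Also $\mathbb E\sum_S(t-\varphi(U_i))_+\le nb(t)$. Add the two inequalities. ∎

In the rest of this section, the transcript consists of the coins, all the $U_i$, and the purchased data. Under $D_0$, the datum $z$ is a fair sign independent of $U$. For bounded $g$, the sum $\sum_Sg(U_i)z_i$ is then a martingale in purchase order, so
$$\mathbb E_0\Big(\sum_Sg(U_i)z_i\Big)^2=\mathbb E_0\sum_Sg(U_i)^2.\tag{2}$$
Fix $t$ and write $x=x_t$. Each proof ends by taking the supremum over $t$.

### Proof of Theorem 1(a)

The argument follows Hoeffding's bound for sequential tests [Ho]. Put
$$H=\log\ell,\qquad L'=\ell-1-\sqrt{(2H+4)\ell},\qquad h(u)=\min\{L'x(u),H\}.$$
Define $\beta(u)\ge0$ by $\cosh\beta=e^h$, and let $\mu=\tanh\beta=\sqrt{1-e^{-2h}}$. Under $D_\pm$, let $z$ be a sign with conditional mean $\pm\mu(U)$.

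Since $1\pm\mu z=e^{\pm\beta z-h}$, the transcript's likelihood ratios against $D_0$ are $e^{\pm M-W}$, where
$$M=\sum_S\beta(U_i)z_i,\qquad W=\sum_Sh(U_i).$$
Lemma 5 gives $\mathbb E_0W\le L'$. Also $\beta=h+\log(1+\mu)\le h+\sqrt{2h}$, so $\beta^2\le(2H+4)h$. By (2), $\mathbb E_0|M|\le\sqrt{(2H+4)\ell}$.

Suppose $\epsilon<\int\mu$. Then, by Jensen's inequality,
$$2\delta\ge\Pr\nolimits_+(\hat\theta\le0)+\Pr\nolimits_-(\hat\theta>0)\ge\mathbb E_0e^{-|M|-W}\ge e^{-(\ell-1)}=e\delta,$$
a contradiction. So $\epsilon\ge\int\mu$. By concavity,
$$\mu=\min\big\{\rho(L'x/\ell),\sqrt{1-\ell^{-2}}\big\}\ge(L'/\ell)\rho(x),$$
and $L'/\ell\ge1-C\eta$. ∎

### Lower bound in Theorem 2

We use Assouad's method. Put $\mu=\frac14\min\{1,\sqrt{dx}\}$ and $\bar\mu=\int\mu$. Let $X$ be uniform on $d$ shattered points and independent of $U$. For $\sigma\in\{\pm1\}^d$, let the label $Y=\pm1$ have conditional mean $\sigma_X\mu(U)$.

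Write $P_\sigma$ for the law of the transcript, and $\sigma^k$ for $\sigma$ with coordinate $k$ flipped. The chain rule and Lemma 5 give
$$\mathrm{KL}(P_\sigma\|P_{\sigma^k})=\frac1d\,\mathbb E_\sigma\sum_S\Big(\mu\log\frac{1+\mu}{1-\mu}\Big)(U_i)\le\frac3d\,\mathbb E_\sigma\sum_S\mu(U_i)^2\le\frac3{16}.$$
By Pinsker's inequality, the total variation distance is less than $1/3$. So, for uniform $\sigma$, the output classifier disagrees with each $\sigma_k$ with probability at least $1/3$. Each disagreement adds $\bar\mu/d$ to the excess risk. The risk is therefore at least $\bar\mu/3$, and (1) gives $\Phi_d/24$.

For problems 2 and 3, take $d=1$ and use the loss $w\mapsto-Yw_1$ and the vector $(Y,0,\dots,0)$, respectively. A wrong sign in the first coordinate of the output costs at least $\bar\mu$. ∎

### Lower bound in Theorem 3

Let $g=\min\{\sqrt x,H\}$ for a constant $H$. For small $s$, let $z$ be a sign with conditional mean $sg(U)$. We may assume $\mathbb E_0\hat\theta^2<\infty$. Unbiasedness gives
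$$\mathbb E_0\Big[\hat\theta\prod_S(1+sg(U_i)z_i)\Big]=s\int g.$$
Both sides are polynomials in $s$. Their linear terms give $\mathbb E_0[\hat\theta\sum_Sg(U_i)z_i]=\int g$. By Cauchy–Schwarz, (2) and Lemma 5, $\operatorname{Var}_0\hat\theta\ge(\int g)^2$. Let $H\to\infty$. ∎

## 4. The prior-free mechanism

Fix parameters
$$0<\eta\le\eta_0,\qquad L\ge\eta^{-5},\qquad n\ge\eta^{-20}L.$$
In Sections 4 and 5, write $\rho(x)=\sqrt{1-e^{-2Lx}}$, $\Psi=\Psi_\rho(F,n,B)$, $q=1-\eta$ and $\tau=\sqrt{L/n}$. Then $\tau\le\eta^{10}$ and $\tau\le\rho(1/n)\le\Psi$.

Let $J$ be the least integer with $q^J\le\eta\tau$. Put $g_j=1-q^j$ for $0\le j\le J$, and $g_{J+1}=1$. The widths $w_j=g_j-g_{j-1}$ satisfy
$$w_j=\eta q^{j-1}\ \ (j\le J),\qquad w_{J+1}\le\eta\tau,\qquad\min_jw_j\ge\eta^2\tau.$$

### Step 1: learn the cells

Give each agent an independent uniform tag $\xi_i$, and order agents lexicographically by (report, tag). Under truthful reports, this is almost surely the order of the i.i.d. uniform variables
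$$U_i=F(c_i-)+\xi_i\big(F(c_i)-F(c_i-)\big),\tag{3}$$
which satisfy $c_i=Q(U_i)$.

The first $n_0=\lceil\eta n\rceil$ agents form a pilot sample, from which nothing is bought. For $1\le j\le J$, threshold $j$ is the pilot pair of rank $\lceil g_jn_0\rceil$, and $p_j$ is its reported cost. Put $p_0=0$ and $p_{J+1}=p_J$. The thresholds divide the remaining $n_1=n-n_0$ agents into cells $1,\dots,J+1$.

Let $\hat F$ put mass $w_j$ at $p_j$. Its curve $\hat K$ is the lower convex hull of the points $(g_j,g_jp_j)$. Let $\hat\varphi_j$ be its slope on $(g_{j-1},g_j)$.

### Step 2: plan

Put $B_1=B/(1+8\eta)$.

**Lemma 6.** There are numbers $x_j>0$, given by a nondecreasing function of $\hat\varphi_j$, such that
$$N_j:=\frac{\rho'(x_j)}{\sum_kw_kx_k\rho'(x_k)}\qquad\text{and}\qquad\hat\Psi:=\sum_jw_j\rho(x_j)$$
satisfy
$$N_j\le n_1,\qquad\sum_jw_j\hat\varphi_jN_j\le B_1,\qquad\hat\Psi\le\Psi_\rho(\hat F,n_1,B_1).$$

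*Proof.* If $B_1\ge n_1\sum_jw_j\hat\varphi_j$, take $x_j=1/n_1$ and use (1).

Otherwise, for $t>0$ consider $x_j=\max\{\hat\varphi_j,t\}/(B_1+n_1\hat b(t))$, where $\hat b$ is the function $b$ for $\hat F$. The third inequality holds by definition. The $N_j$ are nonincreasing in $j$, and $\sum_jw_jx_jN_j=1$. Hence
$$\sum_jw_j\hat\varphi_jN_j=B_1+\sum_jw_j(t-\hat\varphi_j)_+(n_1-N_j).\tag{4}$$
The number $N_1$ is continuous in $t$. At $t=\hat\varphi_{J+1}$ it equals $n_1+(B_1-n_1\sum_jw_j\hat\varphi_j)/t<n_1$.

If $N_1=n_1$ for some $t$, choose that $t$. Then $N_j=n_1$ whenever $\hat\varphi_j<t$, so (4) equals $B_1$.

Otherwise $N_1<n_1$ for all $t>0$. This forces $\hat\varphi_1>0$. Indeed, if $\hat\varphi_1=0$, then $\rho'(x_1)\to\infty$ as $t\to0$, while the denominator of $N_1$ is at most 1 because $x\rho'(x)\le\rho(x)$. Choose $t=\hat\varphi_1$. Again (4) equals $B_1$. ∎

Define
$$h_j=Lx_j,\qquad\mu_j=\rho(x_j)=\tanh\beta_j,\qquad s_j=\sinh\beta_j\cosh\beta_j.$$
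Then $\cosh\beta_j=e^{h_j}$ and $\rho'(x_j)=L/s_j$. Put $\gamma=L/\sum_kw_kx_k\rho'(x_k)$. Using $x\rho'(x)\le\rho(x)$ again,
$$N_j=\gamma/s_j,\qquad\sum_jw_jN_jh_j=L,\qquad h_j/s_j\le\mu_j,\qquad L/\gamma\le\hat\Psi.\tag{5}$$

### Step 3: buy

The sequence $w_jN_j$ is nonincreasing for $j\le J$. Call cell $j$ *active* if $j\le J$ and $w_jN_j\ge1/\eta$. Put
$$A_j=\min\{1,(1+2\eta)N_j/n_1\}$$
for active cells, and $A_j=0$ for all other indices. This sequence is nonincreasing. Define the price $P_j$ of an active cell by
$$A_jP_j=\sum_{k=j}^Jp_k(A_k-A_{k+1}).$$

Within each cell, use systematic sampling. Draw a secret uniform $\omega_j\in[0,1)$. Buy from the $r$-th arrival in cell $j$, at price $P_j$, exactly when
$$\lfloor\omega_j+rA_j\rfloor>\lfloor\omega_j+(r-1)A_j\rfloor.$$
Each arrival is bought with probability $A_j$. After $r$ arrivals, the number bought is within 1 of $rA_j$.

Stop all buying once the number of arrivals processed in some cell $j$ exceeds $(1+\eta)^2w_jn_1$.

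**Lemma 7.** This mechanism is prior-free in the sense of Section 2.

*Proof.* Pilot agents get utility zero whatever they report. For a later agent, neither the menu nor the event that buying has already stopped depends on her report. If buying has not stopped, landing in cell $l$ gives her expected utility
$$\sum_{k=l}^J(p_k-c)(A_k-A_{k+1}).$$
Fix her tag, and suppose a truthful report puts her in cell $j$. Then $p_k\le c$ for $k<j$, and $p_k\ge c$ for $j\le k\le J$. So $l=j$ is optimal. In an active cell, $P_j\ge p_j$ is at least her report.

For the budget, note that $A_jw_jn_1\ge1/\eta$ in an active cell. On every run, the number bought there is therefore at most
$$(1+\eta)^2A_jw_jn_1+2\le(1+5\eta)A_jw_jn_1.$$
Put $y_k=g_kp_k-g_{k-1}p_{k-1}\ge0$. Summation by parts gives $\sum_jw_jA_jP_j=\sum_kA_ky_k$. So the total payment is at most
$$(1+5\eta)(1+2\eta)\sum_{k=1}^{J+1}N_ky_k.$$
The sequence $N$ is constant on each maximal linear piece of $\hat K$, and $\hat K(g_k)=g_kp_k$ at the ends of each piece. Hence $\sum_kN_ky_k=\sum_kw_k\hat\varphi_kN_k\le B_1$. The total is at most $B$. ∎

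### The good event

Given the pilot, let $v_j$ be the true probability of cell $j$. Let $r_j$ be the number of the $n_1$ later agents who fall in it. Call the pilot *good* if $|v_j/w_j-1|\le\eta$ for all $j$. Let $\mathcal G$ be the event that the pilot is good and $|r_j/(n_1v_j)-1|\le\eta$ for all $j$.

Each $v_j$ is a sum of spacings of $n_0$ uniform variables. It is distributed as their $k$-th order statistic, for some $k$ with $|k-w_jn_0|\le1$. Given the pilot, $r_j$ is binomial. Also
$$\eta^2w_jn_0\ge\eta^5\tau n\ge L\tau^{-1/2},$$
and there are at most $1/(\eta^2\tau)\le\tau^{-2}$ cells. Binomial Chernoff bounds give
$$\Pr(\mathcal G^c)\le4\tau^{-2}\exp(-L\tau^{-1/2}/C)\le\tau^2e^{-L}.\tag{6}$$

On $\mathcal G$, buying never stops early. Put $k_j=r_jN_j/n_1$, and let $m_j$ be the number bought in cell $j$. On $\mathcal G$, every active cell satisfies
$$m_j\ge k_j\ge q^2w_jN_j.\tag{7}$$
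The second inequality is immediate, and gives $k_j\ge1/(2\eta)$. For the first, either $A_j=1$ and $m_j=r_j$, or $m_j\ge(1+2\eta)k_j-1\ge k_j$.

Call cell $j$ *saturated* if $s_j\ge\eta^{-2}$. By (5), an inactive unsaturated cell $j\le J$ has $w_j<s_j/(\eta\gamma)\le\eta^2\hat\Psi$. Summing a geometric series and adding the last cell gives
$$\sum_{j\text{ inactive, unsaturated}}w_j\le\eta\hat\Psi+\eta\tau.\tag{8}$$

The next lemma is why no assumption on $F$ is needed. It does not require $\hat\varphi$ to be close to $\varphi$.

**Lemma 8.** If the pilot is good, then $\hat\Psi\le(1+C\eta)\Psi$.

*Proof.* Let $\Lambda(u)=1-q^2(1-u)$. The quantile of threshold $j$ is
$$v_1+\dots+v_j\le1-q(1-g_j)=\Lambda(g_{j-1}).$$
So the quantile function of $\hat F$ satisfies $\hat Q(u)\le Q(\Lambda u)$. Extend $\hat K\circ\Lambda^{-1}$ by zero on $[0,\Lambda(0)]$. Since $u\le\Lambda u$, this is a convex minorant of $uQ(u)$. It is therefore at most $K$.

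Fix $\hat t\ge0$. By continuity, choose $t$ with $b(t)=\hat b(\hat t)=:b$. Define
$$K_t(u)=\int_0^u\max\{\varphi,t\},\qquad\tilde K(u)=\int_0^{(\Lambda^{-1}u)_+}\max\{\hat\varphi,\hat t\}.$$
The function $\tilde K$ is convex, vanishes at 0, and is at most $K+b$.

Let $u_0$ be the measure of $\{\varphi<t\}$. The function $K_t$ equals $K+b$ from $u_0$ onward, and is linear on $[0,u_0]$. Hence $\tilde K\le K_t$ everywhere.

Both derivatives are nondecreasing. This inequality is thus the integrated-quantile criterion for second-order stochastic dominance: $\int f(\tilde K')\le\int f(K_t')$ for every concave nondecreasing $f$. It follows that
$$\int\rho(x_t)\ge q^2\int\rho\Big(\frac{\max\{\hat\varphi,\hat t\}}{q^2(B+nb)}\Big)\ge q^2\int\rho\Big(\frac{\max\{\hat\varphi,\hat t\}}{B+nb}\Big).$$
So $\Psi_\rho(\hat F,n,B)\le q^{-2}\Psi$.

Finally, replacing $(n,B)$ by $(n_1,B_1)$ multiplies each argument of $\rho$ by at most $1+8\eta$. Concavity and Lemma 6 finish the proof. ∎

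## 5. Upper bounds in Theorems 1 and 2

### Proof of Theorem 1(b)

Use $L=\log(3/\delta)$ and the $\eta$ of the theorem. Let $\bar z_j$ be the average of the data bought in cell $j$, or zero if there are none. Output the shrunken stratified mean
$$\hat\theta=\sum_{j\text{ active}}\frac{r_j}{n_1}\,\frac{\beta_j}{s_j}\,\bar z_j=\frac1\gamma\sum_{j\text{ active}}k_j\beta_j\bar z_j.$$
The idea of reading an affine estimator off a hardest pair of distributions is due to Juditsky and Nemirovski [JN].

Condition on a good pilot. Let $\theta_j$ be the mean of $z$ in cell $j$, so that $\theta=\sum_jv_j\theta_j$. Convexity on $[-1,1]$ gives
$$\mathbb E[e^{\beta_jz+h_j}\mid\text{cell }j]\le\cosh\beta_j\,(\cosh\beta_j+\theta_j\sinh\beta_j)=1+s_j(\theta_j+\mu_j).$$

Now condition also on the cell labels and the offsets $\omega_j$. The purchased data are then independent, each with the law of its cell. On $\mathcal G$, every active cell satisfies
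$$\mathbb E\,e^{k_j(\beta_j\bar z_j+h_j)}\le\big(1+s_j(\theta_j+\mu_j)\big)^{k_j}\le\Big(1+\frac\gamma{n_1}(\theta_j+\mu_j)\Big)^{r_j}.$$
The first step uses Jensen's inequality and $k_j\le m_j$. The second uses $(1+y)^a\le1+ay$ for $y>-1$ and $a=N_j/n_1\le1$. In particular, the last base is positive.

Multiply over active cells and average over the multinomial counts $r_j$. With all sums over active cells,
$$\mathbb E\Big[1_{\mathcal G}\,e^{\gamma\hat\theta+\sum k_jh_j}\Big]\le\Big(1+\frac\gamma{n_1}\sum v_j(\theta_j+\mu_j)\Big)^{n_1}\le e^{\gamma\sum v_j(\theta_j+\mu_j)}.$$
Apply Markov's inequality, repeat with $-z$, and use (6). With probability at least $1-3e^{-L}=1-\delta$, the event $\mathcal G$ holds and
$$|\hat\theta-\theta|\le\sum_{\text{active}}v_j\mu_j+\frac1\gamma\Big(L-\sum_{\text{active}}k_jh_j\Big)+\sum_{\text{inactive}}v_j.$$

By (5) and (7), the middle term is at most $2\eta\hat\Psi+\sum_{\text{inactive}}w_jh_j/s_j$. With $\Delta_j=1-\mu_j+h_j/s_j$, we obtain
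$$|\hat\theta-\theta|\le(1+\eta)\Big(\hat\Psi+\sum_{\text{inactive}}w_j\Delta_j\Big)+2\eta\hat\Psi.$$

By (5), $\Delta_j\le1$. So by (8), the unsaturated cells contribute at most $\eta\hat\Psi+\eta\tau$ to the last sum.

For a saturated cell, use
$$1-\mu_j\le1-\mu_j^2=\mu_j/s_j,\qquad 2h_j=\log(1+s_j\mu_j)\le\sqrt{s_j}.$$
These give $\mu_j\ge1/2$ and $\Delta_j\le\eta^2+\eta/2\le2\eta\mu_j$. So the saturated cells contribute at most $2\eta\hat\Psi$. Therefore
$$|\hat\theta-\theta|\le\hat\epsilon:=(1+7\eta)\hat\Psi+2\eta\tau.$$

The mechanism can compute $\hat\epsilon$. By Lemma 8 and $\tau\le\Psi$, it is at most $(1+C\eta)\Psi$. Replacing $L$ by $\ell$ in $\rho$ changes $\Psi$ by a factor of at most $L/\ell\le1+C\eta$. ∎

### Upper bound in Theorem 2

Take $\eta=\eta_0$ and $L=\eta_0^{-5}d$. If $n<\eta_0^{-20}L$, then $\Phi_d$ is bounded below by a constant, and buying nothing suffices. Otherwise run the mechanism. Since $\rho(x)\le\min\{1,\sqrt{2Lx}\}$, (1) gives $\Psi\le C\Phi_d$.

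Let $R$ be the set of active unsaturated cells. Give each purchased point in a cell $j\in R$ the weight $a_i=r_j/(n_1m_j)$, and discard all other points. In these cells, $s_j=\mu_j(1+s_j\mu_j)\le2\eta^{-2}\mu_j$. So on $\mathcal G$, by (5) and (7),
$$\|a\|_2^2=\sum_R\frac{r_j^2}{n_1^2m_j}\le2\sum_R\frac{w_j}{N_j}=\frac2\gamma\sum_Rw_js_j\le\frac{4\hat\Psi^2}{\eta^2L}\le\frac{\hat\Psi^2}d.\tag{9}$$

Let $D_j$ be the law of $z$ in cell $j$. Given the pilot, cell labels and offsets, the points are independent. On $\mathcal G$ their weighted laws sum to
$$\tilde D=\sum_R(r_j/n_1)D_j.$$
The total variation norm $\Gamma$ of the difference between $\tilde D$ and the law of $z$ satisfies
$$\Gamma\le\sum_j|r_j/n_1-v_j|+\sum_{j\notin R}v_j.$$
Given a good pilot, the first sum has $L^2$ norm at most $\sum_j\sqrt{v_j/n_1}\le C/\sqrt n$, because the widths decay geometrically. The second is at most $C\Psi$, by (8), Lemma 8, and the fact that saturated cells have $\mu_j\ge1/2$. Thus
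$$\mathbb E[\Gamma^21_{\mathcal G}]\le C\Psi^2.$$

The losses and vectors in all three problems are bounded by 1, after subtracting from each convex loss its value at 0. Passing from $\tilde D$ to the true law therefore costs at most $2\Gamma$. The event $\mathcal G^c$ has probability at most $\Psi^2$ and contributes at most $C\Psi$ to the risk. By (9), it remains to obtain error $C\sqrt d\,\|a\|_2$ under $\tilde D$.

*Classification.* Minimize the weighted empirical error. Haussler's bound [Ha] says that the loss class has $L^2$ covering numbers at most $(C/\epsilon)^{Cd}$ under every probability measure. Apply it to the measure with masses $a_i^2/\|a\|_2^2$. Symmetrization and Dudley's entropy integral then bound the expected uniform deviation by $C\sqrt d\,\|a\|_2$.

*Convex optimization.* Minimize $\sum_ia_if_i(w)+\frac\lambda2\|w\|^2$ over the ball, where the $f_i$ are the purchased losses. We use the stability argument of [BE]. Replacing $f_i$ by an independent copy changes this $\lambda$-strongly convex objective by a $2a_i$-Lipschitz function. So it moves the minimizer by at most $2a_i/\lambda$. The expected generalization gap is thus at most $2\|a\|_2^2/\lambda$, and the expected excess risk is at most $\lambda/2+2\|a\|_2^2/\lambda$. Take $\lambda=2\|a\|_2$.

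*Means.* The estimator $\sum_ia_iz_i$ has mean $\int z\,d\tilde D$ and total variance at most $\|a\|_2^2$. ∎

## 6. Upper bound in Theorem 3

We may assume $\int\sqrt\varphi<\infty$, since otherwise $\Psi_\rho=\infty$. If $B\ge n\int\varphi$, put $A\equiv1$. Otherwise put
$$A(u)=\sqrt{t/\max\{\varphi(u),t\}},$$
with $t>0$ chosen by continuity so that $n\int\varphi A=B$.

Draw independent $V_i\in[0,1]$ with $\Pr(V_i\ge u)=A(u)$ for $u\in(0,1)$. Make no offer if $V_i=0$. Otherwise post the price $Q(V_i)$, and resolve a tie in favor of purchase exactly when $U_i\le V_i$, with $U_i$ as in (3). This is truthful and individually rational. Almost surely, it buys exactly when $U_i\le V_i$.

The value $V_i=1$ has positive probability only if $\varphi$ is bounded. In that case $Q(1):=Q(1-)=K(1-)$ is finite, because $K(u)\ge vQ(v)(u-v)_+/(1-v)$ for all $v$.

The function $uQ(u)$ is lower semicontinuous, so $K$ is affine near every point where $K(u)<uQ(u)$. The function $A$ is constant near such a point. Hence $V_iQ(V_i)=K(V_i)$ almost surely, and the expected total payment is $n\,\mathbb EK(V_i)=n\int\varphi A\le B$.

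The estimator $\frac1n\sum_Sz_i/A(U_i)$ is unbiased, with variance at most $\frac1n\int1/A$. In the first case this is $1/n\le\Psi_\rho^2$. In the second,
$$B+nb(t)=n\int\max\{\varphi,t\}A=n\sqrt t\int\sqrt{\max\{\varphi,t\}},$$
which gives $\frac1n\int1/A=(\int\sqrt{x_t})^2\le\Psi_\rho^2$. ∎

## 7. Proof of Theorem 4

### Lower bound

Fix a bounded measurable function $k(c)\ge0$, and put $s=f_0+k(\psi-f_0)$. For vectors $a$ with $\|a\|\le\epsilon$, define $dD_a=(1+a\cdot s)\,dD$. These laws lie in $\mathcal N_r(D)$ when $\epsilon$ is small. The constants in $O(\cdot)$ below do not depend on $n$.

Let $\bar A_a(c)$ be the interim purchase probability under $D_a$, averaged over agents. By Myerson's payment identity, applied for each fixed $z$, it is nonincreasing and satisfies $\Pi_{D_a}(\bar A_a)\le\bar B$. Thus $\bar A_a/(1+O(\epsilon))\in\mathcal A$.

Take the transcript to be the costs, coins and purchased data. Its likelihood ratio against $D$ is
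$$\prod_{i\le n}(1+a\cdot f_0(c_i))\prod_{i\in S}\frac{1+a\cdot s(c_i,z_i)}{1+a\cdot f_0(c_i)}.$$
The scores of these factors are martingale differences. So the Fisher information satisfies
$$\operatorname{tr}I(a)\le n(Y+O(\epsilon)),\qquad Y:=\mathbb E\|f_0\|^2+\sup_{A\in\mathcal A}\mathbb E[Ak^2\sigma^2].$$
Also
$$\operatorname{div}_a\theta(D_a)=X+O(\epsilon),\qquad X:=\mathbb E[\psi\cdot s]=\mathbb E\|f_0\|^2+\mathbb E[k\sigma^2].$$

For a smooth prior density $\pi$ supported in $\{\|a\|<\epsilon\}$ with finite Fisher information, the van Trees inequality [GL] states that
$$\int\mathbb E_a\|\hat\theta-\theta(D_a)\|^2\,\pi\,da\ge\frac{\big(\int\operatorname{div}_a\theta(D_a)\,\pi\,da\big)^2}{\int\operatorname{tr}I(a)\,\pi\,da+\int\|\nabla\pi\|^2/\pi\,da}.$$
Multiply by $n$ and use $x^2/y\ge2x-y$. Letting $n\to\infty$ and then $\epsilon\to0$ gives
$$\liminf_nR_{n,r}(D)\ge2X-Y=\mathbb E\|f_0\|^2+\inf_{A\in\mathcal A}\mathbb E[\sigma^2(2k-Ak^2)].$$

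The set $\mathcal A$ is convex, and it is compact in $L^1(F)$ by Helly's selection theorem. The last expectation is continuous and affine in $A$, and continuous and concave in $k$. Sion's minimax theorem therefore exchanges $\sup_k$ and $\inf_A$. For fixed $A$, the choice $k=\min\{H,1/A\}$ with $H\to\infty$ gives $\mathbb E[\sigma^2/A]$. This proves the lower bound.

### Upper bound

A *candidate* is a pair $(\nu,f)$. Here $\nu$ is a finitely supported subprobability measure on $[0,1]$, with rational atoms and masses, including an atom at 1. The function $f$ is a vector-valued polynomial with rational coefficients.

Put $A_\nu(c)=\nu([c,1])$. The candidate posts independent prices drawn from $\nu$, making no offer with the remaining probability. Its expected payment per agent is $\Pi_D(A_\nu)$. It averages the augmented inverse-probability terms [RRZ]
$$\tilde z_i=f(c_i)+1\{i\in S\}\frac{z_i-f(c_i)}{A_\nu(c_i)}.$$
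These have mean $\mathbb Ez$, and
$$W_D(\nu,f):=\mathbb E\|G'(\mathbb Ez)(\tilde z-\mathbb Ez)\|^2=\mathbb E\|\psi\|^2+\mathbb E\Big[\Big(\frac1{A_\nu}-1\Big)\|G'(\mathbb Ez)(z-f)\|^2\Big].$$

We claim that candidates with $\Pi_D(A_\nu)<\bar B$ can achieve $W_D\le V(D)+\epsilon'$ for every $\epsilon'>0$. Given $A\in\mathcal A$, replace it by $(1-\epsilon)A+\frac\epsilon2\min\{1,\bar B\}$. This is bounded away from zero and has cost below $\bar B$. It is a uniform limit of finite mixtures of indicators $1\{c\le p\}$ and $1\{c<p\}$. Each nonzero such indicator is a pointwise limit of indicators $1\{c\le p'\}$ with $p'$ rational. Finally, rational polynomials approximate $\mathbb E[z\mid c]$ in $L^2(F)$, and at $f=\mathbb E[z\mid c]$ we have $W_D=\mathbb E\|f_0\|^2+\mathbb E[\sigma^2/A_\nu]$. Dominated convergence and $\epsilon\to0$ prove the claim.

Enumerate the candidates. Let $\mathcal C_n$ consist of those among the first $\log n$ for which $\|f\|_\infty$ and $1/\nu(\{1\})$ are at most $\log n$. The mechanism is as follows.

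1. Buy from the first $\lceil\sqrt n\rceil$ agents at price 1.
2. Form plug-in estimates of $\Pi$ and $W$ for every candidate in $\mathcal C_n$.
3. Among those with estimated cost at most $\bar B-3n^{-1/8}$, choose one with the least estimated $W$. If there is none, stop and output 0.
4. Run it on the remaining agents. Project the average of the $\tilde z_i$ onto the ball of radius 2, and apply $G$.

Throughout, stop buying if less than 1 unit of budget remains. Each agent faces a posted price that does not depend on her report, so the mechanism is prior-free.

By Hoeffding's inequality, the following hold except with probability $o(1/n)$, uniformly over all laws $D'$. Every estimate in step 2 is accurate to $n^{-1/8}$, the budget does not run out, and the projection is inactive.

Without stopping, the average of the $\tilde z_i$ has fourth central moment $O(n^{-2}\operatorname{polylog}n)$. A Taylor expansion of $G$ therefore gives
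$$n\,\mathbb E_{D'}\|\hat\theta-\theta(D')\|^2\le W_{D'}(\nu,f)+o(1),$$
uniformly over all $D'$ and all $(\nu,f)\in\mathcal C_n$ with $\Pi_{D'}(A_\nu)\le\bar B-4n^{-1/8}$.

Fix a candidate with $\Pi_D(A_\nu)<\bar B$. For small $r$ and large $n$, it meets these conditions for every $D'\in\mathcal N_r(D)$, and $W_{D'}\le W_D+O(r)$. The claim now gives the upper bound. ∎
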